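\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}

\def\k{\Bbbk}
\def\P{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}

\title[Undecidability in Auslander-Reiten quivers]{Undecidability of Paths of Irreducible Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G70; 16G10; 03D35}

\begin{document}

\begin{abstract}
The Auslander-Reiten quiver of a finite dimensional algebra can be built one almost split sequence at a time. This text shows that its global structure cannot be computed. Over any field that is not algebraic over a finite field, there is an algebra for which no algorithm decides whether two given modules of dimension four are joined by a path of irreducible morphisms, whether they lie in the same component, or whether one of them is periodic under the translation. This follows from a realisation theorem for certain piecewise projective bijections as Auslander-Reiten translations. As a further application, it is undecidable whether a given module lies in a regular component.
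\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $\k$, with Auslander-Reiten translation $\tau$. The radical filtration of $\mathrm{mod}\,A$ is governed by paths of irreducible morphisms between indecomposables. Indeed, a morphism in $\rad^n(X,Y)\backslash\rad^{n+1}(X,Y)$ can exist only if there is such a path of length $n$ from $X$ to $Y$. In \cite{CLT}, Chaio, Le Meur and Trepode determine, over perfect fields, when the composition of a given path of length $n$ lies in $\rad^{n+1}$. Their tool is the degree of Liu \cite{L}, which was introduced to describe the components of the Auslander-Reiten quiver.

The present article addresses the global question behind these works: can one tell which modules are joined by a path, and what the component of a given module looks like? Over $\mathbb Q$, say, almost split sequences are computable, so a path will eventually be found if there is one. The answer is nevertheless negative, already for one fixed algebra and modules of dimension four.

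Much is known about the possible shapes of components (\cite{HPR,Z,L,L2}). More recently, Chang and Tang proved that a representation-infinite algebra over a perfect field has infinitely many components \cite{CT}. Over an algebraically closed field, Crawley-Boevey proved that a tame algebra has only finitely many indecomposables $X\not\simeq\tau X$ in each dimension \cite{CB}; see \cite{CCWX} for the converse. The closest predecessor of this text is the example of Liu and Schulz \cite{LS}, studied further by Ringel \cite{R2}. There, $\tau$ multiplies the parameter of a family of modules by a scalar, which produces infinite $\tau$-orbits of bounded dimension. The first result shows that $\tau$ can also test a parameter and branch according to the result.

Let $V=\k^3$. A \emph{line exchange} consists of a finite set $S$, two permutations $\sigma,\pi$ of $S$ and, for every $s\in S$, an element $g_s\in\mathrm{GL}(V)$, a two-dimensional subspace $H_s\subset V$ and an isomorphism $\lambda_s\colon H_s\to H_{\pi s}$. These data define bijections $G$ and $\Pi$ of $S\times\P(V)$ by
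\[
G(s,p)=(\sigma s,g_sp),\qquad
\Pi(s,p)=\begin{cases}(\pi s,\lambda_sp)&\text{if }p\subset H_s,\\ (s,p)&\text{otherwise.}\end{cases}
\]
The bijection $\Phi=G\circ\Pi$ is also called a line exchange.

\begin{Thm}\label{A}
Let $\k$ be infinite and let $\Phi$ be a line exchange. There exist a finite dimensional $\k$-algebra $A$ and pairwise non isomorphic indecomposable modules $X(x)$ of dimension four, for $x\in S\times\P(V)$, such that
\begin{enumerate}
\item $X(\Phi x)\simeq\tau^nX(x)$ for some $n\in\{6,10\}$, and every module in the $\tau$-orbit of $X(x)$ has dimension at most seven,
\item the component of $X(x)$ is a stable tube if the $\Phi$-orbit of $x$ is finite, and is of the form $\mathbb{ZA}_\infty$ otherwise,
\item $X(x)$ and $X(y)$ lie in the same component if and only if $x$ and $y$ lie in the same $\Phi$-orbit.
\end{enumerate}
\end{Thm}

Line exchanges can simulate reversible counter machines. This gives the main result. Note that $\k^\times$ has an element of infinite order exactly when $\k$ is not algebraic over a finite field.

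\begin{Thm}\label{B}
Let $q\in\k^\times$ have infinite order and let $E\subseteq\mathbb N$ be computably enumerable. There exist a finite dimensional $\k$-algebra $A$ and indecomposable modules $X_m,Y_m$ of dimension four, given by matrices with entries in $\mathbb Z[q,q^{-1}]$ that are computable from $m\in\mathbb N$, such that the following are equivalent.
\begin{enumerate}[(i)]
\item $m\in E$.
\item There is a path of irreducible morphisms from $X_m$ to $Y_m$.
\item $X_m$ and $Y_m$ lie in the same Auslander-Reiten component.
\item $X_m$ and $Y_m$ lie in the same $\tau$-orbit.
\item $X_m$ is $\tau$-periodic.
\end{enumerate}
The component of $X_m$ is a stable tube if $m\in E$, and is of the form $\mathbb{ZA}_\infty$ otherwise.
\end{Thm}

Taking for $E$ the halting set yields a single algebra, for instance over $\mathbb Q$, for which
\begin{itemize}
\item each of the properties (ii) to (v) is undecidable,
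\item the shape of the component of $X_m$ cannot be computed from $m$,
\item when this component is a tube, its rank is not bounded by any computable function of $m$.
\end{itemize}

The presence of projective modules in a component cannot be detected either. Denote by $A[L]$ the one-point extension of $A$ by a module $L$.

\begin{Thm}\label{C}
In Theorem~\ref{B}, there are also $A$-modules $L_m$ of dimension four, computable from $m$, with the following property. If $m\in E$, then $\tau_{A[L_m]}^nX_m$ is an indecomposable projective module for some $n\geqslant1$. If $m\notin E$, then the component of $X_m$ over $A[L_m]$ is regular.
\end{Thm}

Undecidability is known for first order theories of modules (Baur \cite{Ba}) and for questions on Hilbert and Poincar\'e series (Anick \cite{An}). These results do not concern the Auslander-Reiten quiver, and representation embeddings do not preserve almost split sequences. No undecidable property of that quiver seems to have been known. Two questions are not settled here. The first is the case of fields algebraic over a finite field. The second is whether finiteness of the degree of a given irreducible morphism is decidable.

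Section~\ref{s2} gathers general facts on the translation and on components. Theorem~\ref{A} is proved in Section~\ref{s3}, and Theorems~\ref{B} and \ref{C} are deduced from it in Section~\ref{s4}. Throughout, $\k$ is an infinite field.

\section{Preliminaries}\label{s2}

After fixing notation in \ref{s21}, this section describes in \ref{s22} the behaviour of $\tau$ under two changes of algebra. The criteria of \ref{s23} will serve to identify components.

\subsection{Conventions on modules}\label{s21}

Modules are finite dimensional right modules, and morphisms are composed from right to left. The standard duality, the Nakayama functor and the syzygy are denoted by $D$, $\nu$ and $\Omega$. The quotient of $\Hom$ by the morphisms factoring through a projective is denoted by $\sHom$. A component is \emph{regular} if it contains no projective and no injective module.

Let $Q_1\to Q_0\to X\to0$ be a projective presentation of an indecomposable non projective module. The kernel of $\nu Q_1\to\nu Q_0$ is the direct sum of $\tau X$ and an injective module. The latter is zero if the presentation is minimal.

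For a two-dimensional space $H$, consider the Kronecker algebra with space of arrows $H$. It is hereditary, so submodules of projectives are projective and quotients of injectives are injective. For $p\in\P(H)$, denote by $U(p)$ the module of dimension vector $(1,1)$ on which $u\in H$ acts by zero exactly when $u\in p$. It has no nonzero projective quotient and no nonzero injective submodule. Moreover, $\Hom(U(p),U(p'))$ is $\k$ if $p=p'$ and is zero otherwise.

\subsection{The translation under a change of algebra}\label{s22}

Let $B$ be a self-injective algebra and $T=B\oplus T_0$ a $B$-module. Let $\Gamma=\End_B(T)$ and let $e\in\Gamma$ be the projection on $B$. Thus $e\Gamma e=B$, and $\Gamma/\Gamma e\Gamma$ is the stable endomorphism algebra of $T$. The vertices of $\Gamma$ are the indecomposable summands of $T$. For a $B$-module $M$, define the $\Gamma$-modules
\[
h(M)=\Hom_B(T,M),\qquad t(M)=M\otimes_Be\Gamma .
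\]
The functors $h$ and $t$ are fully faithful, and $h(M)e=M=t(M)e$. If $Q_1\to Q_0\to M\to0$ is a projective presentation, then $t(M)$ is the cokernel of $h(Q_1)\to h(Q_0)$.

\begin{lem}\label{ht}
Let $M$ be an indecomposable non projective $B$-module.
\begin{enumerate}
\item $t(M)=t(M)e\Gamma$ and $h(M)/h(M)e\Gamma=\sHom_B(T,M)$. The module $h(M)$ has no nonzero submodule $N$ with $Ne=0$.
\item If $\sHom_B(T,M\oplus\Omega M)=0$, then $t(M)\simeq h(M)$.
\item $\tau_\Gamma t(M)\simeq h(\tau_BM)$.
\item $D\Hom_B(M,T)\simeq t(\nu M)$. This also holds for $M$ projective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from the definitions. Let $Q_1\to Q_0\to M\to0$ be a minimal presentation. Under the hypothesis of (2), it remains exact after applying $h$, whence (2).

For $Q$ projective, $\nu_\Gamma h(Q)=D\Hom_B(Q,T)=h(\nu Q)$. Since $h$ is left exact and $h(Q_1)\to h(Q_0)$ is a minimal presentation of $t(M)$, this gives (3).

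Finally, $D\Hom_B(M,T)$ is the cokernel of $h(\nu Q_1)\to h(\nu Q_0)$. As $B$ is self-injective, $\nu Q_1\to\nu Q_0$ is a projective presentation of $\nu M$. This gives (4).
\end{proof}

The next lemma is due to Assem and Marmaridis \cite{AM}.

\begin{lem}\label{ext}
Let $C$ be an algebra, $W$ a $C$-bimodule and $A=C\ltimes W$ the trivial extension. Let $X$ be an indecomposable $C$-module. Then $X\otimes_CA$ is indecomposable and
\[
\tau_A(X\otimes_CA)\simeq\Hom_C(A,\tau_CX).
\]
In particular, if $X\otimes_CW=0$ and $\Hom_C(W,\tau_CX)=0$, then $\tau_AX\simeq\tau_CX$.
\end{lem}
\begin{proof}
The ideal $W$ is nilpotent, and reducing $X\otimes_CA$ modulo $W$ gives back $X$. Hence $X\otimes_CA$ is indecomposable, and $-\otimes_CA$ preserves minimal projective presentations. Now $\nu_A(Q\otimes_CA)=\Hom_C(A,\nu_CQ)$ for $Q$ projective, and $\Hom_C(A,-)$ is left exact.
\end{proof}

\subsection{Components with a bounded orbit}\label{s23}

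\begin{lem}\label{regular}
Let $\mathcal D$ be a class of $A$-modules closed under extensions and direct summands. Assume that it contains no nonzero direct summand of $\rad P$ for $P$ indecomposable projective, nor of $I/\soc I$ for $I$ indecomposable injective. Let $X$ be indecomposable, with $\tau^nX$ nonzero and in $\mathcal D$ for all $n\in\mathbb Z$. Then the component of $X$ is regular and contained in $\mathcal D$.
\end{lem}
\begin{proof}
It suffices to show that the hypothesis on $X$ passes to each neighbour $Y$ of $X$. There is an arrow $Y\to\tau^nX$ for some $n$. Thus $Y$ is a summand of an extension of $\tau^nX$ by $\tau^{n+1}X$, and $Y\in\mathcal D$.

If $Y$ were projective, $\tau^{n+1}X$ would be a summand of $\rad Y$. If $Y$ were injective, $\tau^nX$ would be a summand of $Y/\soc Y$. Hence $\tau Y$ and $\tau^{-1}Y$ are nonzero, with arrows to $\tau^{n+1}X$ and $\tau^{n-1}X$ respectively. Induction concludes the proof.
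\end{proof}

The following statement is essentially known, see \cite{HPR,L2}. A proof is included for completeness.

\begin{lem}\label{shape}
A regular component containing a $\tau$-orbit of bounded length is a stable tube or is of the form $\mathbb{ZA}_\infty$.
\end{lem}
\begin{proof}
The length $\ell$ is additive on almost split sequences, so it is bounded on each $\tau$-orbit of the component. Let $f(Z)$ be the limit of $\frac1n\sum_{i=1}^n\ell(\tau^iZ)$ along a fixed non principal ultrafilter. This function is positive, additive and $\tau$-invariant.

By \cite{Rie}, the component is a quotient of $\mathbb Z\Delta$ for a valued tree $\Delta$, and $f$ induces an additive function on $\Delta$. By \cite{HPR}, whose proof applies to positive real values, a tree with an unbounded additive function is $\mathbb A_\infty$. It remains to show that $f$ is unbounded.

Assume that $f\leqslant c$ for an integer $c$. If $\Delta$ is finite, then $\ell$ is bounded on the component. By Auslander's theorem \cite[VI.1]{ARS}, the component then contains a projective module, which is absurd.

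If $\Delta$ is infinite, there is a sectional path through $N=2^{2c+3}$ modules. By the definition of $f$, in some $\tau$-translate of this path the sum of the lengths is at most $(c+1)N$. At least $2^{2c+2}$ of its modules then have length at most $2c+2$. A sectional path has nonzero composition \cite[VII.2]{ARS}, so this contradicts the Harada-Sai lemma.
\end{proof}

\section{Realisation of line exchanges}\label{s3}

This section proves Theorem~\ref{A} for a fixed line exchange $\Phi=G\circ\Pi$. The algebra is built in three steps. In \ref{s31}, a self-injective algebra $B$ realises $G$. In \ref{s32} and \ref{s33}, an endomorphism algebra $\Gamma$ turns the points lying on the lines $H_s$ into Kronecker modules, and leaves the other points unaffected. In \ref{s34}, a trivial extension of $\Gamma$ exchanges these Kronecker modules. The components are determined in \ref{s35}.

\subsection{The self-injective algebra}\label{s31}

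Consider the quiver with vertices $(s,j)$, for $s\in S$ and $0\leqslant j\leqslant9$. Set
\[
(s,j)^+=(s,j+1)\ \text{ for }j\leqslant8,\qquad(\sigma s,9)^+=(s,0).
\]
The space of arrows from a vertex $i$ to $i^+$ is a copy of $V$, and there are no other arrows. Let $B$ be the quotient of the path algebra by the following paths of length two, for all $v\in V$:
\begin{itemize}
\item $v$ followed by $v$, starting at $(s,j)$ with $j\leqslant8$,
\item $g_sv$ followed by $v$, starting at $(\sigma s,9)$.
\end{itemize}

Let $\Lambda$ be the exterior algebra of $V$. Along an interval of at most nine consecutive vertices, relabelling the arrows by means of the $g_s$ turns all relations into $v^2=0$. Modules supported on such an interval are thereby identified with graded $\Lambda$-modules. This identification is used without further mention.

The indecomposable projective $P_i$ is a free $\Lambda$-module generated in degree $i$, and $B$ is self-injective. Since $\Lambda$ is symmetric with socle in degree three, $\nu$ lowers degrees by three.

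For $p\in\P(V)$, the \emph{point module} $M_i(p)=P_i/pB$ has dimensions $(1,2,1)$. In formulas, $p$ also denotes a vector spanning $p$. The annihilator of $p$ in $\Lambda$ is $p\Lambda$. Hence $\Omega$ raises the degree of a point module by one, and $\tau=\nu\Omega^2$ lowers it by one. In the original labels,
\begin{equation}\label{tauB}
\tau_BM_{s,j}(p)\simeq M_{s,j-1}(p)\ \text{ for }j\geqslant1,\qquad
\tau_BM_{s,0}(p)\simeq M_{\sigma s,9}(g_sp).
\end{equation}

\begin{lem}\label{four}
Let $N$ be a direct summand of a $B$-module filtered by point modules. Then $\dim N$ is divisible by four.
\end{lem}
\begin{proof}
For any $B$-module $N$ and vertex $i$, let $r_i(N)$ be the maximal rank on $N$ of an element of the space $\Lambda^2V$ of paths of length two starting at $i$. This rank is attained on a nonempty Zariski open set. Hence $r=\sum_ir_i$ is additive on direct sums and superadditive on short exact sequences.

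Restrict $N$ to five consecutive vertices, numbered $-2,\dots,2$. Choose a nonzero $\omega\in\Lambda^2V$ of maximal rank in degrees $-2,-1,0$, and write $\omega=xy$ with $x,y\in V$. In each of these degrees $j$, choose $r_j(N)$ elements whose products with $\omega$ are linearly independent. They generate a free module over the exterior algebra on $x,y$, because $\omega$ spans its socle. Thus
\[
\dim N_0\geqslant r_{-2}(N)+2r_{-1}(N)+r_0(N).
\]
Summing over all vertices gives $\dim N\geqslant4r(N)$. Equality holds for point modules. It therefore holds for iterated extensions of point modules, and for their direct summands.
\end{proof}

\subsection{Modules attached to a line}\label{s32}

A vertex $c=(s,d)$ is called an \emph{exit} if $d=7$ and an \emph{entry} if $d=3$. For such a vertex, write $H=H_s$ and define
\[
R_c=P_c/(\Lambda^2H)B,\qquad R'_c=P_{c^+}/HB .
\]
These modules are indecomposable, of dimensions $(1,3,2)$ and $(1,1)$. The elements of degree one in $R_c$ that are annihilated by $H$ are those of $H$. Hence $\Hom_B(R'_c,R_c)=H$. For $p\subset H$, there is an exact sequence
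\begin{equation}\label{res}
0\to R'_c\xrightarrow{\ p\ }R_c\to M_c(p)\to0 .
\end{equation}

No nonzero morphism $R'_c\to R_c$ lifts to $P_c$, because $uH\neq0$ in $\Lambda$ for $0\neq u\in H$. Looking at supports shows that $\Hom_B(R_c,R'_c)=0$, and that there is no nonzero morphism between modules attached to distinct vertices $c$. Therefore $K_c=\End_B(R_c\oplus R'_c)$ is the Kronecker algebra with space of arrows $H$, and it equals the stable endomorphism algebra. Denote its module $U(p)$ by $U_c(p)$.

\begin{lem}\label{vanish}
Let $c=(s,d)$ be an exit or an entry. Then $\sHom_B(R_c\oplus R'_c,M_{s',j}(p))=0$, unless $s'=s$, $j\in\{d-1,d\}$ and $p\subset H_s$.
\end{lem}
\begin{proof}
A nonzero morphism exists only if $M=M_{s',j}(p)$ is nonzero at $c$ or $c^+$. So assume that $s'=s$ and $d-2\leqslant j\leqslant d+1$.

Let $\Lambda'$ be the exterior algebra of $H=H_s$. Both $R_c$ and $R'_c$ are induced from $\Lambda'$. If $p\not\subset H$, then $M$ is free over $\Lambda'$, so its projective cover splits over $\Lambda'$. By adjunction, every morphism from $R_c\oplus R'_c$ to $M$ lifts to that cover.

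Now let $p\subset H$. For $j=d+1$, there is no nonzero morphism, since $M$ vanishes at $c$ and its generator is not annihilated by $H$. For $j=d-2$, the module $M$ vanishes at $c^+$. Moreover every morphism $R_c\to M$ lifts to the projective cover, since $\Lambda^2V\cdot\Lambda^2H=0$.
\end{proof}

\subsection{The endomorphism algebra}\label{s33}

Let $T=B\oplus\bigoplus_c(R_c\oplus R'_c)$, where $c$ runs through the exits and the entries, and use the notation of \ref{s22}. Then
\[
\Gamma/\Gamma e\Gamma=K^{\mathrm{ex}}\times K^{\mathrm{en}},
\]
where the two factors are the products of the $K_c$ over the exits and over the entries. In particular, $U_c(p)$ is a $\Gamma$-module. By Lemmas~\ref{ht} and \ref{vanish},
\begin{equation}\label{teqh}
t(M_{s,j}(p))\simeq h(M_{s,j}(p))\quad\text{if }p\not\subset H_s\text{ or }j\in\{0,8,9\}.
\end{equation}
The next proposition describes what happens to a point that lies on the line.

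\begin{prop}\label{switch}
Let $c=(s,d)$ be an exit or an entry, and let $p\subset H_s$.
\begin{enumerate}
\item $\tau_\Gamma h(M_{s,d}(p))\simeq U_c(p)$.
\item $\tau_\Gamma U_c(p)\simeq t(M_{s,d-2}(p))$, and this module has dimension seven.
\item The largest submodule $N$ of $t(M_{s,d-2}(p))$ with $Ne=0$ embeds in $U_c(p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $H,R,R'$ for $H_s,R_c,R'_c$, and $M$ for $M_{s,d}(p)$.

(1) One has $\Hom_B(R,M)=\k$ and $\Hom_B(R',M)=H/p$, and the other non projective summands of $T$ have no nonzero morphism to $M$. Hence every morphism $T\to M$ lifts to $R$. So \eqref{res} gives a minimal projective presentation $h(R')\to h(R)\to h(M)\to0$. It follows that $\tau_\Gamma h(M)$ is dual to the cokernel of
\[
\Hom_B(R,T)\to\Hom_B(R',T).
\]
This cokernel vanishes at the projective summands of $T$, because they are injective. It also vanishes at the summands attached to vertices other than $c$. Its values at $R'$ and $R$ are $\k$ and $H/p$, and $u\in H$ maps $1$ to the class of $u$. Its dual is therefore $U_c(p)$.

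(2) Let $\varphi\colon R'\oplus P_c\to R$ have components $p$ and the projective cover. The cokernel of $h(\varphi)$ is the quotient of $\sHom_B(T,R)$ by the submodule generated by $p$, which is $U_c(p)$.

The kernel $Z$ of $\varphi$ projects isomorphically onto $pB\subset P_c$, so $Z\simeq M_{s,d+1}(p)$. Its projection $\rho\colon Z\to R'$ maps a generator to a generator.

Every morphism from $Z$ to a summand of $T$ extends to $R'\oplus P_c$. For projective summands, this holds by injectivity. The summands attached to other vertices vanish at $c^+$, and receive no nonzero morphism from $Z$. Finally,
\[
\Hom_B(Z,R')=\k\rho,\qquad\Hom_B(Z,R)=H\rho,
\]
since an element $u\in V$ satisfies $up\in\Lambda^2H$ exactly when $u\in H$.

Thus the cokernel of $\Hom_B(\varphi,T)$ is $\Hom_B(Z,T)$. The kernel of $\nu_\Gamma h(\varphi)$ is then
\[
D\Hom_B(Z,T)\simeq t(\nu Z)\simeq t(M_{s,d-2}(p)),
\]
by Lemma~\ref{ht}. This module is indecomposable and $U_c(p)$ is not projective, so it equals $\tau_\Gamma U_c(p)$. Its dimension is $4+2+1$.

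(3) In $D\Hom_B(Z,T)$, the submodule $N$ consists of linear forms vanishing on all morphisms that factor through a projective. It is therefore supported at $R$ and $R'$. It vanishes on the composition $Z\to P_c\to R$, which is a nonzero multiple of $p\rho$. The forms on $\Hom_B(Z,R\oplus R')$ vanishing on $p\rho$ constitute a $K_c$-module isomorphic to $U_c(p)$.
\end{proof}

\subsection{The trivial extension}\label{s34}

The maps $\lambda_s^{-1}$ define isomorphisms $K_{(\pi s,3)}\to K_{(s,7)}$, and hence an isomorphism $K^{\mathrm{en}}\to K^{\mathrm{ex}}$. Let $W$ be $K^{\mathrm{ex}}$, regarded as a $\Gamma$-bimodule with the natural right action and with left action through $\Gamma\to K^{\mathrm{en}}\to K^{\mathrm{ex}}$. Define
\[
A=\Gamma\ltimes W .
\]
Then $eAe=B$. Modules over $\Gamma$ are regarded as $A$-modules annihilated by $W$.

Let $p\subset H_s$ and $(s',p')=\Pi(s,p)$. Define
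\begin{equation}\label{link}
L(s,p)=U_{(s',3)}(p')\otimes_\Gamma A\simeq\Hom_\Gamma(A,U_{(s,7)}(p)).
\end{equation}
The two modules are isomorphic because both equal $U_{(s',3)}(p')\oplus U_{(s,7)}(p)$ over $\Gamma$, and in both $1\in W$ acts as the natural bijection from the first summand to the second.

To each $x=(s,p)$, attach a finite sequence of $A$-modules. If $p\not\subset H_s$, it is
\[
h(M_{s,9}(p)),\ h(M_{s,8}(p)),\ \dots,\ h(M_{s,0}(p)).
\]
If $p\subset H_s$ and $(s',p')=\Pi(x)$, it is
\[
h(M_{s,9}(p)),\ h(M_{s,8}(p)),\ h(M_{s,7}(p)),\ L(s,p),\ t(M_{s',1}(p')),\ h(M_{s',0}(p')).
\]
Denote the first term by $X(x)$, and the set of all terms of all sequences by $\mathcal O$.

\begin{prop}\label{orbit}
The modules in $\mathcal O$ are indecomposable, pairwise non isomorphic and of dimension at most seven, and $\dim X(x)=4$. The translation $\tau_A$ maps each term of the sequence attached to $x$ to the next one, and maps the last term to $X(\Phi x)$. In particular, $\tau_A$ permutes $\mathcal O$.
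\end{prop}
\begin{proof}
Indecomposability follows from \ref{s22}. The modules $L(s,p)$ are distinguished by their submodules $U_{(s,7)}(p)$. The other modules $Z\in\mathcal O$ are distinguished by the point modules $Ze$.

A point module is nonzero at $c$ or $c^+$ for at most one exit or entry $c$, and its dimensions at these two vertices add up to at most three. This gives $\dim h(M)\leqslant7$. For $M_{s,9}(p)$ there is no such $c$, so $\dim X(x)=4$. The remaining dimensions were computed above.

To compute $\tau_A$, use Lemma~\ref{ext} together with the following facts.
\begin{itemize}
\item $t(M)\otimes_\Gamma W=0$ and $\Hom_\Gamma(W,h(M))=0$ for every point module $M$, by Lemma~\ref{ht}(1).
\item $h(M_{s,7}(p))\otimes_\Gamma W=0$. Indeed, $\sHom_B(T,M_{s,7}(p))$ vanishes at the entries, by Lemma~\ref{vanish}.
\item $\Hom_\Gamma(W,t(M_{s',1}(p')))=0$ for $p'\subset H_{s'}$. Indeed, by Proposition~\ref{switch}(3), a submodule annihilated by $e$ vanishes at the exits.
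\end{itemize}
Every term other than $L(s,p)$ and the term preceding it has the form $t(M)$, by \eqref{teqh}. Its translate is then $h(\tau_BM)$ by Lemma~\ref{ht}(3), which is the asserted module by \eqref{tauB}. For the two remaining terms, Proposition~\ref{switch} and \eqref{link} give
\begin{align*}
\tau_Ah(M_{s,7}(p))&\simeq\Hom_\Gamma(A,U_{(s,7)}(p))\simeq L(s,p),\\
\tau_AL(s,p)&\simeq\Hom_\Gamma(A,t(M_{s',1}(p')))=t(M_{s',1}(p')).
\end{align*}
The last assertion holds because $\Phi$ is bijective.
\end{proof}

\subsection{The components}\label{s35}

Fix $x$. Let $\mathcal D_x$ be the class of direct summands of $A$-modules filtered by modules in the $\tau$-orbit of $X(x)$. It is closed under extensions and direct summands.

\begin{prop}\label{comp}
The component of $X(x)$ is regular and contained in $\mathcal D_x$.
\end{prop}
\begin{proof}
It suffices to check the hypothesis of Lemma~\ref{regular}. Three kinds of modules $N$ are excluded from $\mathcal D_x$.

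(a) \emph{Those for which $\dim Ne$ is not divisible by four.} Indeed, for $Z\in\mathcal O$, the module $Ze$ is zero or a point module, so Lemma~\ref{four} applies.

(b) \emph{The nonzero projective $K^{\mathrm{ex}}$-modules.} It is enough to show that $\Hom_A(Z,N)=0$ for $Z\in\mathcal O$. A morphism $Z\to N$ factors through $Z/ZeA$. This quotient is zero if $Z$ has the form $t(M)$. For $Z=h(M_{s,7}(p))$ with $p\subset H_s$, it is $U_{(s,7)}(p)$ by \eqref{res}, and this has no nonzero projective quotient. Finally, $L(s,p)$ is generated at an entry, where $N$ vanishes.

(c) \emph{The nonzero injective $K^{\mathrm{en}}$-modules.} It is enough to show that $\Hom_A(N,Z)=0$ for $Z\in\mathcal O$. The image of such a morphism is an injective $K^{\mathrm{en}}$-module, annihilated by $e$ and by $W$. It is zero for $Z=h(M)$ by Lemma~\ref{ht}(1), and for $Z=t(M_{s',1}(p'))$ with $p'\subset H_{s'}$ by Proposition~\ref{switch}(3). It is zero for $Z=L(s,p)$, because $1\in W$ acts injectively on the entry part of this module.

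Now let $T'$ be an indecomposable summand of $T$, and let $P=h(T')\otimes_\Gamma A$ be the corresponding projective. The $B$-module $(\rad P)e$ is $\rad T'$ if $T'$ is projective, and is $T'$ otherwise. It is indecomposable of dimension $7$, $6$ or $2$. So exactly one indecomposable summand of $\rad P$ is not annihilated by $e$, and it is of kind (a).

Any other summand has zero image in $P/PW=h(T')$, by Lemma~\ref{ht}(1). It is thus a submodule of $PW\simeq\sHom_B(T,T')\otimes_\Gamma W$, which is a projective $K^{\mathrm{ex}}$-module. It is therefore of kind (b).

The injective corresponding to $T'$ is $I=\Hom_\Gamma(A,J)$, where $J=D\Hom_B(T',T)\simeq t(\nu T')$. The $B$-module $(I/\soc I)e$ is $\nu T'/\soc\nu T'$ if $T'$ is projective, and is $\nu T'$ otherwise. Again it is indecomposable of dimension $7$, $6$ or $2$, and accounts for one summand of kind (a).

Any other summand of $I/\soc I$ is a quotient of $I/IeA$. Since $J=Je\Gamma$, one has $I/IeA\simeq\Hom_\Gamma(W,J)$. This is a summand of $DW$, hence an injective $K^{\mathrm{en}}$-module. These summands are therefore of kind (c).
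\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Assertion (1) is contained in Proposition~\ref{orbit}. That proposition also shows that $X(x)$ and $X(y)$ lie in the same $\tau$-orbit if and only if $x$ and $y$ lie in the same $\Phi$-orbit, and that $X(x)$ is periodic if and only if $x$ is. Assertion (2) now follows from Proposition~\ref{comp} and Lemma~\ref{shape}.

In a stable tube or a regular component $\mathbb{ZA}_\infty$, every module outside the mouth has a proper submodule lying in the component. A nonzero proper submodule $N$ of $X(x)$ satisfies $N=Ne$ and has dimension at most three, so it is not in $\mathcal D_x$. Hence $X(x)$ lies on the mouth. The mouth is a single $\tau$-orbit, which proves (3).
\end{proof}

\section{Applications to decision problems}\label{s4}

The machines that are needed are recalled in \ref{s41}, and are simulated by line exchanges in \ref{s42}. Simulating machines by piecewise linear maps is a classical idea (see \cite{KCG}), and so is running a reversible machine backwards once it stops (see \cite{KO}). One-point extensions are treated in \ref{s43}.

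\subsection{Reversible counter machines}\label{s41}

A \emph{two-counter machine} has finitely many states and finitely many instructions $(u,i,o,v)$. Here $u$ and $v$ are states, called the source and the target, $i\in\{1,2\}$, and $o$ is one of the symbols $\mathsf Z,\mathsf P,+,-,0$.

A \emph{configuration} is a triple $(u,a_1,a_2)$ with $a_1,a_2\in\mathbb N$. The instruction $(u,i,o,v)$ changes the state from $u$ to $v$. The \emph{tests} $\mathsf Z$ and $\mathsf P$ apply only if $a_i=0$ and $a_i>0$ respectively, and leave the counters unchanged. The symbols $+,-,0$ add $1,-1,0$ to $a_i$. The machine \emph{stops} when no instruction applies.

The machine is \emph{deterministic} if any two distinct instructions with the same source are a $\mathsf Z$-test and a $\mathsf P$-test on the same counter. It is \emph{reversible} if the same holds for instructions with the same target.

Morita \cite{M} proved that deterministic reversible two-counter machines are universal. His construction gives, for every computably enumerable set $E$, such a machine, a state $u_0$ that is not the target of any instruction, and a computable sequence $(n_m)$ such that
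\begin{center}
the machine started at $(u_0,n_m,0)$ stops if and only if $m\in E$.
\end{center}
After inserting a $\mathsf P$-test before each decrement, one may assume that no run attempts to decrement a zero counter.

\subsection{Simulation by a line exchange}\label{s42}

Let $q\in\k^\times$ have infinite order.

\begin{prop}\label{sim}
Let $E$ be computably enumerable. There exist a line exchange $\Phi$ defined over $\mathbb Z[q,q^{-1}]$ and elements $s,\bar s\in S$ such that the points
\[
x_m=(s,(1:q^{n_m}:1)),\qquad y_m=(\bar s,(1:q^{n_m}:1))
\]
have the following properties. If $m\in E$, they lie in the same finite orbit. If $m\notin E$, they lie in distinct infinite orbits. Moreover, $(1:q^{n_m}:1)$ lies on $H_{\bar s}$.
\end{prop}
\begin{proof}
Take a machine as in \ref{s41}. Encode $(a_1,a_2)$ as the point $(1:q^{a_1}:q^{a_2})$. Then $a_i=0$ if and only if this point lies on the line $\mathsf H_i=\{z_i=z_0\}$.

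For each state $u$, take four copies of the plane $\P(V)$, named $u_{\rm in}$, $u_{\rm in}^0$, $u_{\rm out}$ and $u_{\rm out}^0$. Take two disjoint copies of this whole collection, and call them \emph{sheets}. Define three involutions of the union of these planes.
\begin{itemize}
\item If $u$ is the source of a test on counter $i$, then $\theta$ exchanges the lines $\mathsf H_i$ of $u_{\rm out}$ and $u_{\rm out}^0$. If $u$ is the target of a test on counter $i$, then $\theta$ exchanges the lines $\mathsf H_i$ of $u_{\rm in}$ and $u_{\rm in}^0$. It fixes all other points.
\item $\gamma$ exchanges $u_{\rm in}$ and $u_{\rm out}$ for each $u$, and fixes the other planes.
\item For each instruction $(u,i,o,v)$, the map $\alpha$ exchanges $u_{\rm out}^0$ with $v_{\rm in}^0$ if $o=\mathsf Z$, and $u_{\rm out}$ with $v_{\rm in}$ otherwise. When $o=\pm$, the map from $u_{\rm out}$ to $v_{\rm in}$ multiplies $z_i$ by $q^{\pm1}$. The remaining in-planes are fixed. Each remaining out-plane is exchanged with its copy in the other sheet.
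\end{itemize}
Unless stated otherwise, these exchanges preserve coordinates and sheets. The maps are well defined because the machine is deterministic and reversible. Set $\beta=\theta\gamma\theta$.

For a configuration $\kappa$ with state $u$ and encoded counters $p$, define in each sheet
\[
\kappa_{\rm in}=\theta(u_{\rm in},p),\qquad\kappa_{\rm out}=\theta(u_{\rm out},p).
\]
Then $\beta$ exchanges $\kappa_{\rm in}$ and $\kappa_{\rm out}$. If an instruction takes $\kappa$ to $\kappa'$, then $\alpha$ exchanges $\kappa_{\rm out}$ and $\kappa'_{\rm in}$. If the machine stops at $\kappa$, then $\kappa_{\rm out}$ lies in a plane used by no instruction, so $\alpha$ moves it to the other sheet.

Let $\kappa^0,\kappa^1,\dots$ be the run starting at $(u_0,n_m,0)$. Its terms are distinct, since the machine is reversible and $\kappa^0$ has no predecessor. The point $\kappa^0_{\rm in}$ is fixed by $\alpha$. Hence its orbit under $\Psi=\beta\alpha$ equals its orbit under the group generated by $\alpha$ and $\beta$. This orbit consists of the points $\kappa^j_{\rm in}$ and $\kappa^j_{\rm out}$. They are taken in both sheets if the run is finite, and in one sheet if it is infinite.

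Finally, $\theta$ has the form $\Pi$, while $\alpha$ and $\gamma$ have the form $G$. Take three copies of the union of the planes, and define
\[
\Phi(0,z)=(1,\alpha z),\qquad\Phi(1,z)=(2,\gamma\theta z),\qquad\Phi(2,z)=(0,\theta z).
\]
This is a line exchange. In a plane $s$ where no line is moved, take $H_s=\mathsf H_2$, $\pi s=s$ and $\lambda_s=\mathrm{Id}$. Since $\Phi^3(0,z)=(0,\Psi z)$, the points $(0,\kappa^0_{\rm in})$ of the two sheets are the required $x_m$ and $y_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Theorem~\ref{A} to the line exchange of Proposition~\ref{sim}, and set $X_m=X(x_m)$ and $Y_m=X(y_m)$. These are the point modules with parameter $(1:q^{n_m}:1)$ at two fixed vertices, so their matrices are as stated.

If $m\in E$, they lie in the same $\tau$-orbit of a stable tube. Any two modules of a tube are joined by a path, so (ii) to (v) hold. If $m\notin E$, they lie in distinct components of the form $\mathbb{ZA}_\infty$, so (ii) to (v) fail.
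\end{proof}

\subsection{Application to non regular components}\label{s43}

\begin{proof}[Proof of Theorem~\ref{C}]
Keep the previous notation. The point $y_m$ lies on the line $H_{\bar s}$, so $L_m=L(y_m)=\tau_A^3Y_m$ is defined and has dimension four. Write $\Pi(y_m)=(s',p')$. For $Z\in\mathcal O$, \eqref{link} gives
\[
\Hom_A(L_m,Z)=\Hom_\Gamma(U_{(s',3)}(p'),Z).
\]
By Lemma~\ref{ht}(1) and Proposition~\ref{switch}(3), this space is zero unless $Z$ is $L_m$ or $\tau_AL_m$. It equals $\k$ for $Z=L_m$.

The algebra $A[L_m]$ is the trivial extension of $A\times\k$ by $L_m$. By Lemma~\ref{ext}, the translate over $A[L_m]$ of a module $Z\in\mathcal O$ is $\tau_AZ$, extended by the space $\Hom_A(L_m,\tau_AZ)$ at the new vertex.

Assume that $m\in E$, and let $n\geqslant1$ be minimal with $\tau_A^nX_m\simeq L_m$. For $1\leqslant j<n$, the module $\tau_A^jX_m$ is neither $L_m$ nor $\tau_AL_m$. So the first $n-1$ translates of $X_m$ are the same over both algebras. The $n$-th translate over $A[L_m]$ is $L_m$ extended by $\k$, which is the new indecomposable projective module.

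Assume that $m\notin E$. Then $\Hom_A(L_m,-)$ vanishes on the $\tau$-orbit of $X_m$, and hence on $\mathcal D_{x_m}$. By Proposition~\ref{comp}, it vanishes on the component of $X_m$. The almost split sequences of that component therefore remain almost split over $A[L_m]$ (see \cite[2.5]{R1}). Thus it is also a regular component over $A[L_m]$.
\end{proof}

\end{document}
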